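\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CH}{\mathbb{C}\mathrm{H}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\RH}{\mathbb{R}\mathrm{H}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Compact Lagrangian submanifolds of constant curvature]{Compact Lagrangian submanifolds of constant curvature in complex space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53D12; Secondary 53C42, 53C24, 57N16}
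\keywords{Lagrangian submanifold, constant curvature, complex space form, Codazzi tensor, convex projective structure, Hessian metric}

\begin{abstract}
We prove that a compact Lagrangian submanifold of constant curvature $c$ in a complex space form of holomorphic sectional curvature $4\tilde c$ has $c=0$ or $c=\tilde c$. If $\tilde c\geq 0$, or if the submanifold is a surface, then it is flat or totally geodesic. No assumption is made on the mean curvature.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{complex space form} $\bar M^n(4\tilde c)$ is a K\"ahler manifold of complex dimension $n$ and constant holomorphic sectional curvature $4\tilde c$. It is locally modeled on $\CP^n$, $\C^n$ or $\CH^n$, and we do not require it to be complete or simply connected. An immersed submanifold $M$ of $\bar M^n(4\tilde c)$ is \emph{Lagrangian} if the complex structure $J$ interchanges its tangent and normal bundles. Throughout the article submanifolds are smooth, connected and without boundary, and $n\geq 2$.

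A classical problem asks which manifolds of constant sectional curvature $c$ can be isometrically immersed in $\bar M^n(4\tilde c)$ as Lagrangian submanifolds. For minimal immersions the answer is due to Ejiri~\cite{Ejiri}, who completed work of Chen and Ogiue~\cite{CO}: the submanifold is flat or totally geodesic. If minimality is dropped there is no such local rigidity. For example, every pair $(c,\tilde c)$ occurs locally when $n=2$, by a theorem of Moore and Morvan~\cite{MM}. The purpose of this article is to determine, in all dimensions, the pairs that occur for compact submanifolds.

\begin{maintheorem}
Let $M$ be a compact Lagrangian submanifold of constant sectional curvature $c$ in a complex space form $\bar M^n(4\tilde c)$. Then $c=0$ or $c=\tilde c$. Moreover, if $\tilde c\geq 0$ or $n=2$, then $M$ is flat or totally geodesic.
\end{maintheorem}

In particular, Ejiri's theorem remains true in $\C^n$ and in $\CP^n$ when minimality is replaced by compactness. Both values of $c$ are attained for every $n$ and $\tilde c$. The principal orbits of a maximal torus of $\mathsf{U}(n)$ on $\CP^n$, $\C^n$ or $\CH^n$ are flat Lagrangian tori. The value $c=\tilde c$ is attained by $\RP^n\subset\CP^n$, and by $\Gamma\backslash\RH^n\subset\Gamma\backslash\CH^n$ for any compact hyperbolic manifold $\Gamma\backslash\RH^n$. We do not decide whether $M$ has to be totally geodesic when $c=\tilde c<0$ and $n\geq 3$.

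Compactness cannot be weakened to completeness, as there are complete examples whenever $\tilde c<c<0$ (see~\S\ref{subsec:equations}). In the range $c<\tilde c$, however, we obtain the following.

\begin{theorem}\label{th:complete}
Let $M$ be a complete Lagrangian submanifold of $\bar M^n(4\tilde c)$ with constant curvature $c<\tilde c$, $c\neq 0$. Then $c<0$ and $M$ is simply connected. Furthermore, if $m(r)$ is the maximal length of the mean curvature vector on the closed intrinsic ball of radius $r$ about a fixed point, then
\[
\liminf_{r\to\infty}\frac{\log(1+m(r))}{r}\geq\frac{n-1}{n}\sqrt{-c}.
\]
\end{theorem}

Together with the Main Theorem, this shows that a complete Lagrangian submanifold of constant curvature in $\C^n$ or $\CP^n$ is flat or totally geodesic as soon as it has finite volume or bounded mean curvature.

Much of the earlier work on this problem is local and assumes either $c=\tilde c$ or a condition on the mean curvature. Chen, Dillen, Verstraelen and Vrancken~\cite{CDVV} described the case $c=\tilde c$ by means of twisted products, and flat Lagrangian submanifolds of $\C^n$ depend on $n(n+1)/2$ functions of one variable~\cite{MM}. Ejiri's theorem was extended to minimal immersions of products of two space forms in~\cite{CHMV}. Recently, Sasahara~\cite{Sasahara} obtained the alternative $c\in\{0,\tilde c\}$ for Hamiltonian stationary surfaces. The closest global result that we know of is Chen's obstruction~\cite{Chen:obstructions}. It rests on the fact that the mean curvature form is closed, and has no zeros if $c>\tilde c$. In that range it excludes compact manifolds with vanishing first Betti number, but it does not exclude hyperbolic manifolds that fiber over the circle.

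Our proof treats the second fundamental form as a commutative product on the tangent bundle. If $c<\tilde c$, adjoining a unit makes this product associative, with self-adjoint multiplication operators. Their eigenvalues are closed $1$-forms, from which we build a flat metric that dominates a multiple of the induced one. The link between constant curvature and associativity is known in centroaffine and Hessian geometry~\cite{Ferapontov,Totaro}, and the closed forms are analogous to Dubrovin's canonical coordinates~\cite{Dubrovin}. The use we make of the flat metric is modeled on the theory of isometric immersions between real space forms~\cite{Moore,Nikolayevsky,DOV}. If $\tilde c<c<0$, the algebra need not be semisimple, and a different argument is required. Here we use the second fundamental form to deform the holonomy of the hyperbolic structure into a reducible representation, which contradicts the theory of convex projective structures of Koszul and Benoist. Finally, if $c=\tilde c\neq 0$, we deal with surfaces by an integral formula, and we reduce the spherical case to the Laugwitz conjecture on Minkowski norms, proved in the recent preprint~\cite{Laugwitz}. That preprint is needed only to show that $M$ is totally geodesic when $c=\tilde c>0$ and $n\geq 3$.

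In Section~\ref{sec:prelim} we set up the equations, introduce a family of flat connections, and state the results that we quote. The Main Theorem and Theorem~\ref{th:complete} are proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We first translate the problem into a system of equations for a tensor field (\S\ref{subsec:equations}), and then associate a family of flat connections with each solution (\S\ref{subsec:connections}). The two theorems that will be applied to these connections are stated in~\S\ref{subsec:quoted}.

\subsection{The Gauss and Codazzi equations}\label{subsec:equations}\hfill

Let $M$ be a Lagrangian submanifold of $\bar M^n(4\tilde c)$, with induced metric $g=\langle\cdot,\cdot\rangle$, Levi-Civita connection $\nabla$, second fundamental form $h$, and mean curvature vector $H=\frac1n\tr h$. We write $(X\wedge Y)Z=\langle Y,Z\rangle X-\langle X,Z\rangle Y$. Assume that $M$ has constant curvature $c$, so that $R(X,Y)=c\,X\wedge Y$, and put
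\[
C_XY=-Jh(X,Y),\qquad \kappa=c-\tilde c.
\]
Then $\langle C_XY,Z\rangle$ is symmetric in its three arguments, and the equations of Gauss and Codazzi read
\begin{align}
[C_X,C_Y]&=\kappa\,X\wedge Y,\label{eq:gauss}\\
(\nabla_XC)_Y&=(\nabla_YC)_X.\label{eq:codazzi}
\end{align}
Conversely, every tensor $C$ with these three properties on a simply connected manifold of constant curvature $c$ comes from a Lagrangian isometric immersion into the simply connected complete model of $\bar M^n(4\tilde c)$; see~\cite{CDVV}.

Consider the $1$-form $\tau(X)=\tr C_X$, whose length is $n\lVert H\rVert$. Taking traces in~\eqref{eq:codazzi} and in~\eqref{eq:gauss} we obtain
\begin{equation}\label{eq:tau}
d\tau=0,\qquad \lVert\tau\rVert^2=\lVert C\rVert^2+n(n-1)\kappa.
\end{equation}

The following examples, of the type of Chen's Lagrangian pseudo-spheres~\cite{Chen:extensors}, show that each pair with $\kappa>0$ occurs locally in every dimension. Let $s$ be a function with unit gradient $\xi$ such that $\nabla ds=aq$ for some function $a$, where $q=g-ds^2$. For $X$, $Y\perp\xi$ we set
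\[
C_\xi\xi=2\sqrt\kappa\,\xi,\qquad C_\xi X=C_X\xi=\sqrt\kappa\,X,\qquad C_XY=\sqrt\kappa\,\langle X,Y\rangle\xi.
\]
Equation~\eqref{eq:gauss} is immediate. For arbitrary vectors one finds
\[
\langle(\nabla_WC)_XY,Z\rangle=a\sqrt\kappa\,\bigl(q(W,X)q(Y,Z)+q(W,Y)q(X,Z)+q(W,Z)q(X,Y)\bigr),
\]
which gives~\eqref{eq:codazzi}. Locally we may take $s$ to be the distance to a point. If $c<0$, a Busemann function of $\RH^n$ yields a complete example.

\subsection{A family of flat connections}\label{subsec:connections}\hfill

Let $E=TM\oplus\R\e$ be the sum of $TM$ and a trivial line bundle with generator $\e$. For $t\in\R$ we put $\nabla^t=\nabla+tC$ and $k(t)=c+\kappa t^2$, and we define a connection $D^t$ on $E$ by
\begin{equation}\label{eq:D}
D^t_XY=\nabla^t_XY-k(t)\langle X,Y\rangle\e,\qquad D^t_X\e=X,
\end{equation}
where $X$ and $Y$ are vector fields on $M$. These are the structure equations of a centroaffine hypersurface.

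\begin{lemma}\label{lemma:flat}
The connection $D^t$ is flat for every $t\in\R$.
\end{lemma}

\begin{proof}
The connection $\nabla^t$ is torsion-free, and $(\nabla^t_Xg)(Y,Z)=-2t\langle C_XY,Z\rangle$ is totally symmetric. By~\eqref{eq:gauss} and~\eqref{eq:codazzi}, the curvature of $\nabla^t$ is
\[
R^t(X,Y)=R(X,Y)+t\bigl((\nabla_XC)_Y-(\nabla_YC)_X\bigr)+t^2[C_X,C_Y]=k(t)\,X\wedge Y.
\]
The curvature of $D^t$, evaluated on $X$ and $Y$, sends $\e$ to $\nabla^t_XY-\nabla^t_YX-[X,Y]=0$. It sends a tangent vector $Z$ to
\[
R^t(X,Y)Z-k(t)(X\wedge Y)Z-k(t)\bigl((\nabla^t_Xg)(Y,Z)-(\nabla^t_Yg)(X,Z)\bigr)\e=0.\qedhere
\]
\end{proof}

Let $\tilde M$ be the universal cover of $M$, $\Gamma$ its group of deck transformations, and $o\in\tilde M$. Parallel transport for $D^t$ identifies each fiber of the pull-back of $E$ to $\tilde M$ with $E_o\cong\R^{n+1}$. In this way $\e$ becomes a map $f_t\colon\tilde M\to E_o$, which is equivariant for the holonomy representation $\rho_t\colon\Gamma\to\mathsf{GL}(E_o)$. By~\eqref{eq:D}, the image of $df_t$ is a hyperplane transversal to $f_t$, and
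\begin{equation}\label{eq:f}
X\bigl(df_t(Y)\bigr)=df_t(\nabla^t_XY)-k(t)\langle X,Y\rangle f_t.
\end{equation}
For each $\gamma\in\Gamma$, the matrix $\rho_t(\gamma)$ is obtained by solving a linear differential equation whose coefficients are polynomial in $t$. Hence it depends continuously on $t$.

If $c<0$, then $D^0$ preserves the Lorentzian metric on $E$ that extends $g$ and satisfies $\e\perp TM$ and $\langle\e,\e\rangle=1/c$. Thus $f_0$ is a local isometry into a sheet of the hyperboloid $\{v\in E_o:\langle v,v\rangle=1/c\}$. If in addition $M$ is complete, then $f_0$ is an isometry onto that sheet, and $\rho_0$ is the usual holonomy of the hyperbolic manifold $M$.

\subsection{Divisible convex sets and Minkowski norms}\label{subsec:quoted}\hfill

An open subset of $\RP^n$ is \emph{properly convex} if it is convex and bounded in some affine chart. For a finitely generated group $\Gamma$, let $\mathcal{F}_\Gamma\subset\Hom(\Gamma,\mathsf{PGL}(n+1,\R))$ be the set of faithful representations whose image is discrete and acts cocompactly on some non-empty properly convex open set. In the next statement, openness is due to Koszul~\cite{Koszul} and closedness to Benoist~\cite[Th\'eor\`eme~1.1]{Benoist}. For irreducibility, which goes back to Vey, see~\cite[Corollaire~2.13]{Benoist}.

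\begin{theorem}\label{th:benoist}
Assume that every subgroup of finite index of $\Gamma$ has trivial center. Then $\mathcal{F}_\Gamma$ is open and closed in $\Hom(\Gamma,\mathsf{PGL}(n+1,\R))$, and every representation in $\mathcal{F}_\Gamma$ is irreducible.
\end{theorem}

The second result is the Laugwitz conjecture, established in~\cite[Theorem~1.1]{Laugwitz}. The three-dimensional case is due to Mao and Zhou, and the real analytic case to Li and Liu; see~\cite{LL:analytic}, and also~\cite{LL:finite} for versions with finite regularity.

\begin{theorem}\label{th:laugwitz}
Let $n\geq 2$, and let $Q$ be a positive smooth function on $\R^{n+1}\setminus\{0\}$ that is positively homogeneous of degree two. If the Hessian of $Q$ is positive definite and defines a flat Riemannian metric, then $Q$ is a quadratic form.
\end{theorem}

\section{Proof of the Main Theorem}\label{sec:proof}

We keep the notation of Section~\ref{sec:prelim}, and consider separately the cases in which $\kappa=c-\tilde c$ is negative, positive, or zero.

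\subsection{Lagrangian submanifolds with $c<\tilde c$}\label{subsec:below}\hfill

Assume $\kappa<0$. For each $p\in M$ we define a commutative algebra $\A_p=\R\one\oplus T_pM$ with unit $\one$ by
\[
X\cdot Y=C_XY-\kappa\langle X,Y\rangle\one,\qquad X,\,Y\in T_pM.
\]
We denote by $(x,y)$ the $\one$-component of $x\cdot y$. Explicitly, $(a\one+X,b\one+Y)=ab-\kappa\langle X,Y\rangle$, which is a positive definite inner product on $\A_p$.

\begin{lemma}\label{lemma:algebra}
The algebra $\A_p$ is isomorphic to the product algebra $\R^{n+1}$. Its $n+1$ characters $\hat\chi_0,\dots,\hat\chi_n\colon\A_p\to\R$ can be labeled locally so as to depend smoothly on $p$.
\end{lemma}

\begin{proof}
For $X$, $Y$, $Z\in T_pM$, the symmetry of $C$ and~\eqref{eq:gauss} give
\[
X\cdot(Y\cdot Z)-Y\cdot(X\cdot Z)=[C_X,C_Y]Z-\kappa(X\wedge Y)Z=0.
\]
It follows that the multiplication operators $L_x$, $x\in\A_p$, commute with each other, and so $\A_p$ is associative. Then $(x\cdot y,z)=(y,x\cdot z)$, that is, each $L_x$ is self-adjoint. Hence there is an orthonormal basis in which all the $L_x$ are diagonal. The map $x\mapsto L_x$ is an injective homomorphism into the algebra of diagonal matrices, and by dimension it is an isomorphism.

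Now choose a local section $x$ of the bundle $\A$ such that $L_x$ has simple eigenvalues at $p$. Near $p$ it has smooth unit eigenvectors $v_0,\dots,v_n$, and the characters are given by $\hat\chi_i(y)=(y\cdot v_i,v_i)$.
\end{proof}

Let $\varepsilon_0,\dots,\varepsilon_n$ be the primitive idempotents of $\A_p$, so that $x\cdot\varepsilon_i=\hat\chi_i(x)\varepsilon_i$ and $\hat\chi_i(\varepsilon_j)=\delta_{ij}$. The restriction of $\hat\chi_i$ to $TM$ is a locally defined $1$-form, which we call $\chi_i$.

\begin{lemma}\label{lemma:closed}
The $1$-forms $\chi_0,\dots,\chi_n$ are closed.
\end{lemma}

\begin{proof}
We fix $i$ and drop it from the notation. Since $\hat\chi$ is a character,
\[
\chi(C_XY)=\chi(X)\chi(Y)+\kappa\langle X,Y\rangle.
\]
Put $b(Z,X)=(\nabla_Z\chi)(X)$. Covariant differentiation yields
\begin{equation}\label{eq:b}
b(Z,C_XY)-b(Z,X)\chi(Y)-\chi(X)b(Z,Y)=-\chi\bigl((\nabla_ZC)_XY\bigr).
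\end{equation}
We extend $b$ to a bilinear form on $\A_p$ by $b(\one,\cdot)=b(\cdot,\one)=0$, and consider
\[
S(z,x,y)=b(z,x\cdot y)-b(z,x)\hat\chi(y)-\hat\chi(x)b(z,y),\qquad x,\,y,\,z\in\A_p.
\]
This trilinear form vanishes if one of its arguments is $\one$. On tangent vectors it equals the left-hand side of~\eqref{eq:b}, which is symmetric in $Z$ and $X$ by~\eqref{eq:codazzi}. Thus $S(z,x,y)=S(x,z,y)$ on all of $\A_p$. But
\[
S(z,x,\varepsilon)=\hat\chi(x)b(z,\varepsilon)-b(z,x)-\hat\chi(x)b(z,\varepsilon)=-b(z,x).
\]
Therefore $b$ is symmetric, which means that $d\chi=0$.
\end{proof}

The symmetric tensor
\[
\hat g=\sum_{0\leq i<j\leq n}(\chi_i-\chi_j)^2
\]
does not depend on the labeling of the characters, so it is defined on the whole of $M$.

\begin{proposition}\label{prop:metric}
The tensor $\hat g$ is a flat Riemannian metric. There is a constant $a>0$, depending only on $n$ and $\kappa$, such that
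\begin{equation}\label{eq:comparison}
\lvert\kappa\rvert\,g\leq\hat g\leq a^2(1+\lVert H\rVert)^2g.
\end{equation}
\end{proposition}

\begin{proof}
The functionals $\hat\chi_i-\hat\chi_0$, $1\leq i\leq n$, are linearly independent and vanish on $\one$. Hence the forms $\chi_i-\chi_0$ constitute a local coframe on $M$, and by Lemma~\ref{lemma:closed} they are the differentials of local coordinates $u_1,\dots,u_n$. In these coordinates
\begin{equation}\label{eq:coordinates}
\hat g=\sum_{i=1}^n du_i^2+\sum_{1\leq i<j\leq n}(du_i-du_j)^2,
\end{equation}
so $\hat g$ is a flat metric.

The idempotents are mutually orthogonal, and the numbers $p_i=(\varepsilon_i,\varepsilon_i)=(\varepsilon_i,\one)$ are positive with sum $(\one,\one)=1$. For $X\in T_pM$ we have $X=\sum_i\chi_i(X)\varepsilon_i$ and $\sum_ip_i\chi_i(X)=(X,\one)=0$. Consequently,
\[
\lvert\kappa\rvert\,\lVert X\rVert^2=(X,X)=\sum_ip_i\chi_i(X)^2=\sum_{i<j}p_ip_j\bigl(\chi_i(X)-\chi_j(X)\bigr)^2\leq\hat g(X,X).
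\]
In the other direction,
\[
\hat g(X,X)\leq(n+1)\sum_i\chi_i(X)^2=(n+1)\tr L_X^2=(n+1)\bigl(\tr C_X^2+2\lvert\kappa\rvert\,\lVert X\rVert^2\bigr).
\]
Since $\tr C_X^2\leq\lVert C\rVert^2\lVert X\rVert^2$, and $\lVert C\rVert^2=n^2\lVert H\rVert^2+n(n-1)\lvert\kappa\rvert$ by~\eqref{eq:tau}, the upper bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:complete}]
By~\eqref{eq:comparison}, the flat metric $\hat g$ is complete. On the universal cover $\tilde M$ the characters can be labeled globally, and the functions $u_i$ are globally defined. The map $u=(u_1,\dots,u_n)$ is a local isometry from the complete manifold $(\tilde M,\hat g)$ to $\R^n$ with the metric~\eqref{eq:coordinates}, and thus it is an isometry. In particular $\tilde M$ is not compact, so $c>0$ is impossible. Hence $c<0$, and $(\tilde M,g)$ is a real hyperbolic space.

A deck transformation $\gamma\in\Gamma$ permutes $\chi_0,\dots,\chi_n$. Some power $\gamma^l$, $l\geq1$, therefore preserves each $du_i$, and is a translation in the coordinates $u$. It moves all points by the same $\hat g$-distance, and so its displacement function for $g$ is bounded, by~\eqref{eq:comparison}. An isometry of $\RH^n$ with bounded displacement fixes every point at infinity, so $\gamma^l$ is the identity. Having finite order, $\gamma$ fixes a point of $\RH^n$, and since $\Gamma$ acts freely, $\gamma$ is trivial. Thus $M$ is simply connected.

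Let $B_r$ be the $g$-ball of radius $r$ about the given point. Applying the upper bound in~\eqref{eq:comparison} along radial geodesics, we see that $B_r$ lies in the $\hat g$-ball of radius $ar(1+m(r))$ with the same center. If $\omega_n$ denotes the volume of the Euclidean unit ball, the lower bound in~\eqref{eq:comparison} gives
\[
\lvert\kappa\rvert^{n/2}\vol_g(B_r)\leq\vol_{\hat g}(B_r)\leq\omega_n a^nr^n(1+m(r))^n.
\]
As $\frac1r\log\vol_g(B_r)$ tends to $(n-1)\sqrt{-c}$, we obtain the desired estimate.
\end{proof}

In particular, a compact $M$ with $c<\tilde c$ is flat.

\subsection{Lagrangian submanifolds with $c>\tilde c$}\label{subsec:above}\hfill

When $\kappa>0$ the form $(\cdot,\cdot)$ of \S\ref{subsec:below} is Lorentzian, and the multiplication operators need not be diagonalizable. We work instead with the connections $D^t$.

\begin{proposition}\label{prop:above}
If $M$ is compact and $\kappa>0$, then $c=0$.
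\end{proposition}

\begin{proof}
The case $c>0$ is ruled out by the argument of~\cite{Chen:obstructions}. Indeed, $\tilde M$ would be a sphere, and the lift of the closed form $\tau$ would be the differential of a function. It would vanish at a maximum of this function, whereas $\lVert\tau\rVert^2\geq n(n-1)\kappa>0$ by~\eqref{eq:tau}.

Suppose now that $c<0$. Then $\Gamma$ is a finitely generated group acting properly and cocompactly on $\RH^n$. A central element of a subgroup of finite index of $\Gamma$ has a displacement function that is invariant under a cocompact group. This function is then bounded, and the element is trivial. Thus Theorem~\ref{th:benoist} applies to $\Gamma$.

Let $\bar\rho_t\colon\Gamma\to\mathsf{PGL}(E_o)$ be the projectivization of the holonomy $\rho_t$ defined in \S\ref{subsec:connections}. The representation $\bar\rho_0$ is faithful and discrete, and acts cocompactly on the projective model of $\RH^n$, which is properly convex. So $\bar\rho_0\in\mathcal{F}_\Gamma$. Since $t\mapsto\bar\rho_t$ is continuous and $\mathcal{F}_\Gamma$ is open and closed, we have $\bar\rho_t\in\mathcal{F}_\Gamma$ for all $t\in\R$. In particular, every $\bar\rho_t$ is irreducible.

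On the other hand, $k(t)=c+\kappa t^2$ vanishes at the real number $t_0=\sqrt{-c/\kappa}$. By~\eqref{eq:D}, the subbundle $TM$ of $E$ is parallel for $D^{t_0}$. Hence $\rho_{t_0}$ preserves the hyperplane $T_o\tilde M\subset E_o$, which is a contradiction.
\end{proof}

This proof uses only the symmetry of $C$ and equations~\eqref{eq:gauss} and~\eqref{eq:codazzi}. If a metric of constant curvature $c$ is Hessian with respect to a flat torsion-free connection $\nabla+C$, then $C$ has these properties with $\kappa=-c$. So we have also shown that the metric of a compact hyperbolic manifold is not Hessian for any flat affine structure.

\subsection{Lagrangian submanifolds with $c=\tilde c$}\label{subsec:equal}\hfill

Assume finally that $\kappa=0$. By~\eqref{eq:gauss}, the self-adjoint operators $C_X$ commute. We begin with surfaces, where the sign of the curvature plays no role.

\begin{proposition}\label{prop:surfaces}
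If $M$ is a compact surface and $c=\tilde c\neq0$, then $M$ is totally geodesic.
\end{proposition}

\begin{proof}
Passing to a double cover if necessary, we assume that $M$ is oriented, with area form $dA$. We have to show that the open set $U=\{p\in M:C_p\neq0\}$ is empty.

At each point there are a positively oriented orthonormal basis $e_1$, $e_2$ and covectors $\chi_1$, $\chi_2$ such that $C_X=\chi_1(X)P_1+\chi_2(X)P_2$, where $P_i$ is the orthogonal projection onto $\R e_i$. From $C_{e_1}e_2=C_{e_2}e_1$ we get $\chi_1(e_2)=\chi_2(e_1)=0$. Therefore $\sigma=\chi_1-\chi_2$ satisfies $\lVert\sigma\rVert=\lVert C\rVert$. Thus at each point of $U$ some $C_X$ has simple eigenvalues, so the frame can be chosen smoothly near that point, and it is unique up to rotations by multiples of $\pi/2$. Such a rotation does not affect the connection form $\omega=\langle\nabla e_1,e_2\rangle$, and changes $\sigma$ at most by a sign.

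Let $T$ be the endomorphism that interchanges $e_1$ and $e_2$. Then $\nabla P_1=-\nabla P_2=\omega\otimes T$, and~\eqref{eq:codazzi} becomes
\[
d\chi_1\otimes P_1+d\chi_2\otimes P_2+(\omega\wedge\sigma)\otimes T=0.
\]
Hence $d\sigma=0$, and $\omega=\beta\sigma$ for a smooth local function $\beta$. The pair $(\beta,\sigma)$ is determined up to a common sign, so
\[
\eta=(\arctan\beta)\,\sigma
\]
is a well-defined smooth $1$-form on $U$. Since $d\beta\wedge\sigma=d\omega=-c\,dA$, we have
\[
d\eta=-\frac{c}{1+\beta^2}\,dA,\qquad\lVert\eta\rVert\leq\frac\pi2\lVert C\rVert.
\]

Take a smooth function $\phi\colon\R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. For $\delta>0$, the function $\phi_\delta=\phi(\lVert C\rVert/\delta)$ is smooth and has compact support in $U$. By Stokes' theorem,
\begin{equation}\label{eq:stokes}
c\int_U\frac{\phi_\delta}{1+\beta^2}\,dA=\int_Ud\phi_\delta\wedge\eta.
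\end{equation}
The integrand on the right is supported in $\{0<\lVert C\rVert\leq2\delta\}$, where its norm is at most $\pi\max\lvert\phi'\rvert\max\lVert\nabla C\rVert$. These sets decrease to the empty set as $\delta\to0$, so their areas tend to zero. Passing to the limit in~\eqref{eq:stokes} we get $c\int_U(1+\beta^2)^{-1}dA=0$. As $c\neq0$, the set $U$ is empty.
\end{proof}

\begin{proposition}\label{prop:sphere}
If $M$ is compact and $c=\tilde c>0$, then $M$ is totally geodesic.
\end{proposition}

\begin{proof}
After rescaling and passing to the universal cover, we may assume that $M$ is the round sphere of curvature $1$. Then $k(t)=1$ for all $t$. Consider the map $f=f_1\colon M\to E_o\cong\R^{n+1}$ of \S\ref{subsec:connections}. As it is an immersion transversal to the position vector, its radial projection onto a sphere of $E_o$ is a local diffeomorphism $S^n\to S^n$. This is a diffeomorphism because $n\geq2$. We can therefore identify $(0,\infty)\times M$ with $E_o\setminus\{0\}$ by means of $(r,p)\mapsto rf(p)$. By~\eqref{eq:f}, the standard flat connection $\bar D$ of $E_o$ is then given by
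\[
\bar D_{\partial_r}\partial_r=0,\qquad
\bar D_X\partial_r=\bar D_{\partial_r}X=\frac1rX,\qquad
\bar D_XY=\nabla_XY+C_XY-r\langle X,Y\rangle\partial_r,
\]
for vector fields $X$, $Y$ on $M$.

The function $Q=r^2/2$ is smooth, positive and positively homogeneous of degree two. The formulas above show that its Hessian with respect to $\bar D$ is
\[
\Hess Q=dr^2+r^2g.
\]
This is the cone metric over the unit sphere, so it is positive definite and flat. By Theorem~\ref{th:laugwitz}, $Q$ is a quadratic form. Hence
\[
0=(\bar D_X\Hess Q)(Y,Z)=-2r^2\langle C_XY,Z\rangle
\]
for all $X$, $Y$, $Z$ tangent to $M$, and $C=0$.
\end{proof}

We can now finish the proof of the Main Theorem. Let $M$ be compact with $c\neq0$. Theorem~\ref{th:complete} excludes $c<\tilde c$, and Proposition~\ref{prop:above} excludes $c>\tilde c$. Therefore $c=\tilde c$. If $\tilde c\geq0$, this forces $\tilde c>0$, and $M$ is totally geodesic by Proposition~\ref{prop:sphere}. If $n=2$, it is totally geodesic by Proposition~\ref{prop:surfaces}.

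\end{document}
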